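\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rmt}{\mathrm{t}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uth}{\underline\theta}
\newcommand{\oth}{\overline\theta}
\newcommand{\sqbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[On the Coincidence of Theta and Eta Correspondences]
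{On the Coincidence of Theta and Eta Correspondences in Stable Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Pan's theorem that the correspondences
$\uth$ and $\oth$ both equal the $\eta$-correspondence of Gurevich-Howe for a
finite orthogonal/symplectic dual pair in stable range.
The proof rests on one observation about the largest entry of a symbol.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $\mathbf{F}_q$ be a finite field of odd characteristic $p$, and let
$(\bfG,\bfG')$ be a dual pair over $\mathbf{F}_q$ with one orthogonal and one
symplectic member.
We write $G,G'$ for the finite groups and $\cale(G),\cale(G')$ for their sets of
irreducible characters.
An additive character $\psi\neq1$ of $\mathbf{F}_q$, fixed throughout,
determines a Weil character $\omega_{\bfG,\bfG'}$ of $G\times G'$.
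The \emph{$\Theta$-correspondence} assigns to $\rho\in\cale(G)$ the set
\[
\Theta_{\bfG'}(\rho)=\{\,\rho'\in\cale(G')\mid
\rho\otimes\rho'\text{ is a constituent of }\omega_{\bfG,\bfG'}\,\}.
\]
This set often has several elements, and we are concerned with three ways of
selecting one of them.

\subsection{}
For $(\bfG,\bfG')=(\rmO^\pm_k,\Sp_{2n'})$ in stable range, Gurevich-Howe
\cite{GH} select the element $\eta(\rho)$ whose rank is $k$
(cf.~Subsection~\ref{s:eta}).
The other two selections are made by Pan \cite{pan-eta} in terms of Lusztig's
symbols (cf.~Subsections~\ref{s:def} and~\ref{s:lusztig}).
The correspondence $\uth$, which goes back to \cite{akp} (see also
\cite{chavez}), transposes a bi-partition and inserts one new part.
The correspondence $\oth$ runs through the symbols in a prescribed sequence and
gives each one a partner, not used before, whose dimension has the highest
possible degree in $q$.
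This degree is called the \emph{order} of the partner.
Our purpose is to give a simpler proof of the main result of \cite{pan-eta}
(cf.~Theorem~\ref{t:main}):

\begin{thm*}[Pan]
If $(\bfG,\bfG')=(\rmO^\pm_k,\Sp_{2n'})$ and $k\leq n'$, then every
$\rho\in\cale(G)$ satisfies
\[
\uth_{\bfG'}(\rho)=\oth_{\bfG'}(\rho)=\eta(\rho).
\]
\end{thm*}

\subsection{}
Most of the original proof is spent on locating the elements of maximal order
in the set $\Theta(\Lambda)$ of partners of a symbol $\Lambda$.
That set is cut into layers, a maximum is found in each layer by means of the
dominance order, the sequence of these maxima is shown to be unimodal, and its
peak is located in four separate cases
(cf.~\cite{pan-eta} subsections 2.3, 4.1, 4.2 and 5.2).

We replace all of this by the following observation.
In stable range, $\uth(\Lambda)$ consists of the entries of $\Lambda$ and one
new entry $c$, which is larger than all of them.
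Any other element of $\Theta(\Lambda)$ is obtained by lowering the old entries
by a total amount $t>0$ and raising $c$ to $c+t$.
Now the order is a constant minus a sum of squares, so expanding the squares
shows that it drops by more than $t^2$; this gives $\uth=\oth$.
Erasing the entry $c+t$ produces a partner on a smaller orthogonal group; this
gives $\uth=\eta$.
The argument treats both signs, both parities of $k$ and all Lusztig series
at once.

\subsection{}
Apart from the Schr\"odinger model and Lusztig's classification with its
dimension formula, we quote only the description of $\Theta$ in Lusztig's
parameters (Propositions~\ref{p:unip} and~\ref{p:lusztig}).
That description says nothing about ranks or orders.
It is needed already to define $\uth$ and $\oth$, and it is equally an input
in \cite{pan-eta}.
No result proved in \cite{pan-eta} is assumed, and the existence and uniqueness
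of $\eta(\rho)$ are obtained along the way.

Some of the ingredients are not new.
Reading the order from the sorted entries of a symbol, erasing an entry to
descend in a Witt series, and the induction in Corollary~\ref{c:stable} are
ideas from \cite{pan-eta} subsections 2.3, 5.4 and 5.2 respectively.
The fact that $c$ is a largest entry is checked case by case in \cite{pan-eta},
and is used in \cite{pan-degree} to compare the orders of $\Lambda$ and
$\uth(\Lambda)$.
Our contribution is the uniform bound on the entries and the direct comparison
of $\uth(\Lambda)$ with every other partner in Proposition~\ref{p:key}.
A different and much longer computation of $\eta$ in Lusztig's parameters is
given by Kriz \cite{kriz}; see \cite{aubert} for a recent survey.

\subsection{}
The paper is arranged in the following way.
Section~2 contains two elementary lemmas on symbols.
Section~3 recalls the notion of rank and the $\Theta$-correspondence of
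unipotent characters.
The comparison described above is carried out in Section~4, and the theorem is
deduced in Section~5.
For completeness, Section~6 gives a brief account of the second result of
\cite{pan-eta}, the maximality of $\uth$ and $\oth$.

\section{Preliminaries}

\subsection{Symbols and their entries}
A \emph{symbol} is an array
\[
\Lambda=\binom{a_1,\ldots,a_{m_1}}{b_1,\ldots,b_{m_2}}
\]
of non-negative integers with strictly decreasing rows.
Its \emph{transpose} $\Lambda^\rmt$ has the two rows exchanged.
With $m=m_1+m_2$, its \emph{rank} and \emph{defect} are
\begin{equation}\label{e:rank}
\rk(\Lambda)=\sum_i a_i+\sum_j b_j-\left\lfloor\frac{(m-1)^2}{4}\right\rfloor,
\qquad \df(\Lambda)=m_1-m_2.
\end{equation}
Its bi-partition $\Upsilon(\Lambda)=\sqbinom{\lambda}{\mu}$ has parts
$\lambda_i=a_i-(m_1-i)$ and $\mu_j=b_j-(m_2-j)$.
Partitions are extended by zeros, and $\|\lambda\|$ is the sum of the parts of
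$\lambda$.
Two arrays with the same defect and the same bi-partition are regarded as
representatives of the same symbol.
Summing the parts gives
\begin{equation}\label{e:size}
\rk(\Lambda)=\|\lambda\|+\|\mu\|+\left\lfloor\df(\Lambda)^2/4\right\rfloor\geq0.
\end{equation}
We write $\cals_{l,\delta}$ for the set of symbols of rank $l$ and defect
$\delta$.
Note also that
\begin{equation}\label{e:floor}
\lfloor u^2/4\rfloor-\lfloor(u-1)^2/4\rfloor=\lfloor u/2\rfloor
\qquad\text{for every integer $u$}.
\end{equation}

\begin{lem}\label{l:entry}
If a symbol of rank $l$ is written with $m$ entries, then each entry is at most
$l+\lfloor(m-1)/2\rfloor$.
\end{lem}
\begin{proof}
By (\ref{e:rank}) and (\ref{e:floor}), erasing an entry $z$ leaves a symbol of
rank $l-z+\lfloor(m-1)/2\rfloor$.
This number is non-negative by (\ref{e:size}).
\end{proof}

\subsection{Unipotent characters and their orders}
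For $\bfH=\rmO^+_{2l}$, $\Sp_{2l}$, $\rmO^-_{2l}$, let $\cals_\bfH$ be the union
of the sets $\cals_{l,\delta}$ with $\delta\equiv0,1,2\pmod 4$ respectively.
We use \cite{lg} theorem 8.2, with the conventions of \cite{pan-unipotent} for
the defects and for full orthogonal groups:

\begin{prop}[Lusztig]\label{p:degree}
The unipotent characters of $H$ are indexed by $\cals_\bfH$.
For any representative of $\Lambda\in\cals_\bfH$, with $M$ entries, the
character $\rho_\Lambda$ has dimension
\[
\gamma\,|H|_{p'}\cdot
\frac{\prod_{i<j}(q^{a_i}-q^{a_j})\prod_{i<j}(q^{b_i}-q^{b_j})
\prod_{i,j}(q^{a_i}+q^{b_j})}
{q^{\binom{M-2}{2}+\binom{M-4}{2}+\cdots}\prod_z\prod_{h=1}^z(q^{2h}-1)},
\]
where $z$ runs over the $M$ entries and $\gamma>0$ does not depend on $q$.
\end{prop}

The degree of this polynomial in $q$ is the \emph{order} $\ord(\Lambda)$.
It does not depend on the rows in which the entries lie, so we may extend the
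definition to all defects by $\ord(\Lambda^\rmt)=\ord(\Lambda)$.

\begin{lem}\label{l:order}
If $\Lambda$ has entries $z_0\geq z_1\geq\cdots\geq z_m$, then
\[
\ord(\Lambda)=C-\sum_{i=0}^m\Bigl(z_i+\frac i2\Bigr)^2,
\]
where $C$ depends only on $m$ and $\rk(\Lambda)$.
\end{lem}
\begin{proof}
In Proposition~\ref{p:degree}, each pair $z_i,z_j$ with $i<j$ contributes $z_i$
to the degree of the numerator, and each entry $z_i$ contributes $z_i(z_i+1)$
to the degree of the denominator.
The degrees of the remaining factors depend only on $m$ and $\rk(\Lambda)$.
Up to such a constant, the order is therefore
\[
\sum_i(m-i)z_i-\sum_i z_i(z_i+1)
=(m-1)\sum_i z_i+\sum_i\frac{i^2}{4}-\sum_i\Bigl(z_i+\frac i2\Bigr)^2.
\]
Finally, $\sum_i z_i$ is determined by $m$ and $\rk(\Lambda)$.
\end{proof}

\section{Finite Theta and Eta Correspondences}

\subsection{Rank and eta correspondence}\label{s:eta}
Let $\bfG'=\Sp_{2n'}$, and let $N\subset G'$ be the unipotent radical of the
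stabilizer of a Lagrangian subspace $X$.
The group $N$ is abelian, and $\psi$ identifies its characters with the
symmetric bilinear forms on $X$.
The \emph{rank} of $\rho'\in\cale(G')$ is the largest rank of a form occurring
in $\rho'|_N$ (cf.~\cite{GH} section 2).
The next lemma is the easy half of the construction in \cite{GH}.

\begin{lem}\label{l:rank}
Let $(\bfG,\bfG')=(\rmO^\pm_k,\Sp_{2n'})$ and $\rho\in\cale(G)$.
All elements of $\Theta_{\bfG'}(\rho)$ have rank at most $k$.
If $k\leq n'$, at least one of them has rank $k$.
\end{lem}
\begin{proof}
Let $(V,\beta)$ be the quadratic space of $G$.
The Schr\"odinger model of the Weil representation has a basis $e_T$ indexed by
$T\in\Hom(X,V)$ (cf.~\cite{GH} subsection 4.2).
The group $N$ acts on $e_T$ by the character attached to the form $T^*\beta$,
and $g\in G$ sends $e_T$ to $e_{gT}$, up to a linear character of $G$.
Since $T^*\beta$ has rank at most $k$, the first claim follows.

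If $k\leq n'$, take $T$ surjective.
Then the vectors $e_{gT}$ span a regular representation of $G$, on which $N$
acts by a single character $\chi$ of rank $k$.
So $\rho\otimes\chi$ occurs in the restriction of $\omega_{\bfG,\bfG'}$ to
$G\times N$, and some element of $\Theta_{\bfG'}(\rho)$ contains $\chi$.
\end{proof}

For $k\leq n'$, the character $\eta(\rho)$ is by definition the element of rank
$k$ in $\Theta_{\bfG'}(\rho)$.
Its uniqueness, which is due to Gurevich-Howe, will come out of the proof of
Theorem~\ref{t:main}.

\subsection{Theta correspondence of symbols}
For two partitions we write $\mu\preccurlyeq\lambda$ if
$\lambda_1\geq\mu_1\geq\lambda_2\geq\mu_2\geq\cdots$.
Let $\Upsilon(\Lambda)=\sqbinom{\lambda}{\mu}$ and
$\Upsilon(\Lambda')=\sqbinom{\lambda'}{\mu'}$.
The symmetric relations $\calb^\pm$ are given by
\begin{equation}\label{e:B}
\begin{aligned}
(\Lambda,\Lambda')\in\calb^+ &\iff
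\mu\preccurlyeq\lambda',\quad\mu'\preccurlyeq\lambda,\quad
\df(\Lambda)+\df(\Lambda')=1;\\
(\Lambda,\Lambda')\in\calb^- &\iff(\Lambda^\rmt,\Lambda'^\rmt)\in\calb^+.
\end{aligned}
\end{equation}
The following description was conjectured in \cite{amr} and established in
\cite{pan-unipotent} (see also \cite{mqz}):

\begin{prop}[Pan]\label{p:unip}
Let $(\bfH,\bfH')=(\rmO^\epsilon_{2l},\Sp_{2l'})$ or
$(\Sp_{2l},\rmO^\epsilon_{2l'})$, and let $\Lambda\in\cals_\bfH$.
Then $\Theta_{\bfH'}(\rho_\Lambda)$ consists of the characters $\rho_{\Lambda'}$
with $\Lambda'$ in
\[
\Theta(\Lambda):=\{\,\Lambda'\in\cals_{\bfH'}\mid
(\Lambda,\Lambda')\in\calb^\epsilon\,\}.
\]
\end{prop}

\section{The Two Correspondences on Unipotent Characters}
Throughout this section $(\bfH,\bfH')$, $l$, $l'$ and $\epsilon$ are as in
Proposition~\ref{p:unip}.

\subsection{Definitions of $\uth$ and $\oth$}\label{s:def}
We recall the definitions of \cite{pan-eta} subsection 4.3, first for
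$\epsilon=+$.
They make sense for any integer $\delta$.
The partners of a symbol in $\cals_{l,\delta}$ lie in $\cals_{l',1-\delta}$.
By (\ref{e:size}) and (\ref{e:floor}), passing to a partner increases the size
of the bi-partition by
\[
\tau=l'-l+\lfloor\delta/2\rfloor.
\]
Suppose that $\tau\geq0$, and let $\Lambda\in\cals_{l,\delta}$ have
bi-partition $\sqbinom{\lambda}{\mu}$.
\begin{itemize}
\item The symbol $\uth(\Lambda)\in\cals_{l',1-\delta}$ has bi-partition
$\sqbinom{\mu\cup[\tau]}{\lambda}$, where $\mu\cup[\tau]$ is $\mu$ with a part
$\tau$ inserted.
Clearly $\uth(\Lambda)\in\Theta(\Lambda)$, and $\uth$ is injective.

\item Arrange $\cals_{l,\delta}$ lexicographically according to the triples
$(\|\lambda\|,\lambda,\mu)$, the partitions themselves being compared
lexicographically.
Remove from $\Theta(\Lambda)$ the values of $\oth$ at the symbols preceding
$\Lambda$.
Then $\oth(\Lambda)$ is an element of maximal order among those which remain.
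Ties are broken by a fixed rule, which will play no role here.
\end{itemize}
For $\epsilon=-$, one transposes the symbol, applies these rules, and transposes
the result.
Exchanging $\bfH$ and $\bfH'$ replaces $\tau$ by $-\tau$.
For $\tau<0$, the two correspondences are the partially defined inverses of the
maps in the opposite direction.

\subsection{The largest entry in stable range}
In this subsection we assume that
\begin{equation}\label{e:stable}
l'\geq 2l\ \text{ if $\bfH$ is orthogonal},\qquad
l'\geq 2l+1\ \text{ if $\bfH$ is symplectic}.
\end{equation}

\begin{prop}\label{p:key}
Let $\Lambda\in\cals_{l,\delta}\subset\cals_\bfH$.
Then $\tau\geq0$, and for each $\Lambda'\in\Theta(\Lambda)$ other than
$\uth(\Lambda)$ there is an integer $t>0$ such that
\begin{enumerate}
\item[(i)] $(\Lambda_0,\Lambda')\in\calb^\epsilon$ for some
$\Lambda_0\in\cals_{l-t,\delta}$;

\item[(ii)] $\ord(\uth(\Lambda))-\ord(\Lambda')>t^2$.
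\end{enumerate}
\end{prop}
\begin{proof}
We shall use no property of $\delta$ except its parity.
Transposition preserves this parity, as well as ranks and orders, so we may
take $\epsilon=+$.
Write $\Lambda=\binom{a_1,\ldots,a_{m_1}}{b_1,\ldots,b_{m_2}}$ with both rows
non-empty, and put $\Upsilon(\Lambda)=\sqbinom{\lambda}{\mu}$, $m=m_1+m_2$ and
\[
c=\tau+m_2=l'-l+\lfloor m/2\rfloor.
\]
Since $m$ is even exactly when $\bfH$ is orthogonal, (\ref{e:stable}) says that
$c>l+\lfloor(m-1)/2\rfloor$.
By Lemma~\ref{l:entry}, \emph{$c$ is larger than every entry of $\Lambda$}.
In particular $c>b_1$, which means that $\tau\geq\mu_1\geq0$.
Hence
\[
\uth(\Lambda)=\binom{c,b_1,\ldots,b_{m_2}}{a_1,\ldots,a_{m_1}}.
\]
Let $\Upsilon(\Lambda')=\sqbinom{\lambda'}{\mu'}$.
By (\ref{e:B}) we have $\lambda'_{j+1}\leq\mu_j$ and $\mu'_i\leq\lambda_i$ for
all $i,j\geq1$.
So $\Lambda'$ has a representative of the same shape as $\uth(\Lambda)$, namely
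\[
\Lambda'=\binom{c+t,b'_1,\ldots,b'_{m_2}}{a'_1,\ldots,a'_{m_1}}
\qquad\text{with $a'_i\leq a_i$ and $b'_j\leq b_j$},
\]
for some integer $t$.
Both symbols have rank $l'$, so their entries have the same sum.
Thus $t=\sum_i(a_i-a'_i)+\sum_j(b_j-b'_j)$, and $t>0$ because
$\Lambda'\neq\uth(\Lambda)$.

(i) The symbol $\Lambda_0=\binom{a'_1,\ldots,a'_{m_1}}{b'_1,\ldots,b'_{m_2}}$
has rank $l-t$, defect $\delta$ and bi-partition
$\sqbinom{\mu'}{\lambda'_2,\lambda'_3,\ldots}$.
Since $[\lambda'_2,\lambda'_3,\ldots]\preccurlyeq\lambda'$ and
$\mu'\preccurlyeq\mu'$, we have $(\Lambda_0,\Lambda')\in\calb^+$.

(ii) Let $z_1\geq\cdots\geq z_m$ be the entries of $\Lambda$.
Lowering some terms of a list cannot raise its $i$-th largest term.
So the entries of $\uth(\Lambda)$ and of $\Lambda'$, in decreasing order, are
\[
c,z_1,\ldots,z_m\qquad\text{and}\qquad c+t,z_1-t_1,\ldots,z_m-t_m,
\]
where $t_i\geq0$ and $\sum_i t_i=t$.
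Put $y_i=z_i+i/2$.
The entries $z_1,\ldots,z_i$ lie between $z_i$ and $c-1$, and no value occurs
more than twice in a symbol.
Hence $i\leq2(c-z_i)$, i.e., $y_i\leq c$.
Now Lemma~\ref{l:order} gives
\begin{align*}
\ord(\uth(\Lambda))-\ord(\Lambda')
&=(c+t)^2-c^2+\sum_{i=1}^m\bigl((y_i-t_i)^2-y_i^2\bigr)\\
&=t^2+\sum_{i=1}^m t_i^2+2\sum_{i=1}^m t_i(c-y_i)>t^2.\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{c:stable}
Under the assumption (\ref{e:stable}), we have $\oth(\Lambda)=\uth(\Lambda)$
for all $\Lambda\in\cals_\bfH$.
\end{cor}
\begin{proof}
Assume this for the symbols preceding $\Lambda$.
As $\uth$ is injective, $\uth(\Lambda)$ is not among the values of $\oth$ at
those symbols.
By Proposition~\ref{p:key}(ii) it is the only element of maximal order in
$\Theta(\Lambda)$, so it is the one chosen.
\end{proof}

\begin{exam}
Take $(\bfH,\bfH')=(\rmO^+_4,\Sp_8)$ and $\Lambda=\binom{1}{1}$, so that $c=3$.
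The set $\Theta(\Lambda)$ consists of
\[
\textstyle\uth(\Lambda)=\binom{3,1}{1},\qquad\binom{4,0}{1},\qquad
\binom{4,1}{0},\qquad\binom{5,0}{0},
\]
of orders $11,7,7,0$.
For the last three symbols $t=1,1,2$, and
$\Lambda_0=\binom{1}{0},\binom{0}{1},\binom{0}{0}$.
These are the symbols of the trivial and sign characters of $\rmO^+_2(q)$, and
of the character of the trivial group $\rmO^+_0(q)$.
\end{exam}

\section{Lusztig Correspondence and the Main Theorem}

\subsection{Theta correspondence in Lusztig's parameters}\label{s:lusztig}
Fix $\bfG'=\Sp_{2n'}$ and a Witt series of orthogonal groups.
Let $\bfG_n$ be the member of the series whose quadratic space has dimension
$2n$ (the \emph{even case}) or $2n+1$ (the \emph{odd case}).

Consider a character of $G_n$ or $G'$ in the Lusztig series of a semisimple
element $s$.
The modified Lusztig correspondence attaches to it a unipotent character
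$\rho^{(1)}\otimes\rho^{(2)}\otimes\rho^{(3)}$ of a group
$G^{(1)}\times G^{(2)}\times G^{(3)}$.
The three factors are the parts of the centralizer of $s$ belonging to the
eigenvalues other than $\pm1$, to $-1$, and to $1$ respectively.
Here a factor $\SO_{2r+1}$ is replaced by $\Sp_{2r}$, and for $G'$ in the odd
case all eigenvalues are first multiplied by $-1$.

Write $\rho^{(3)}=\rho_\Lambda$, and collect the remaining data in one letter
$x$.
Thus $x$ records $\rho^{(1)}$, $\bfG^{(2)}$, $\rho^{(2)}$ and the eigenvalues
other than $\pm1$ with their multiplicities.
Let $|x|$ be the absolute rank of $\bfG^{(1)}\times\bfG^{(2)}$.
Each $x$ comes with a sign $\epsilon(x)$:
\begin{itemize}
\item In the even case, $\epsilon(x)$ is the type of the third factor on the
orthogonal side.
It is determined by $x$ and the Witt series.

\item In the odd case, $\epsilon(x)$ is recorded as a further part of $x$.
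For $G'$ it is the type of the third factor.
For $G_n$ it distinguishes the two extensions of a character of
$\SO_{2n+1}(q)$.
\end{itemize}
Put $l=n-|x|$, $l'=n'-|x|$ and
\begin{equation}\label{e:H}
(\bfH,\bfH')=\begin{cases}
(\rmO^{\epsilon(x)}_{2l},\Sp_{2l'}) & \text{in the even case};\\
(\Sp_{2l},\rmO^{\epsilon(x)}_{2l'}) & \text{in the odd case}.
\end{cases}
\end{equation}
In this notation Lusztig's classification reads
\[
\cale(G_n)=\{\,\rho_{x,\Lambda}\mid |x|\leq n,\ \Lambda\in\cals_\bfH\,\},\quad
\cale(G')=\{\,\rho'_{x,\Lambda'}\mid |x|\leq n',\ \Lambda'\in\cals_{\bfH'}\,\},
\]
distinct labels giving distinct characters.
We quote the main result of \cite{pan-lusztig} (see its section 8, and
\cite{pan-ambiguity} for the choices involved):

\begin{prop}[Pan]\label{p:lusztig}
The Lusztig correspondences can be chosen so that, for every $n$ and every
$\rho_{x,\Lambda}\in\cale(G_n)$,
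\[
\Theta_{\bfG'}(\rho_{x,\Lambda})
=\{\,\rho'_{x,\Lambda'}\in\cale(G')\mid
(\Lambda,\Lambda')\in\calb^{\epsilon(x)}\,\}.
\]
\end{prop}

\begin{rem}
The odd case is phrased in \cite{pan-lusztig} for $\SO_{2n+1}$, whose characters
have partners with both signs $\epsilon(x)$.
One passes to $\rmO_{2n+1}=\SO_{2n+1}\times\{\pm1\}$ by central characters.
Indeed, $-1\in G_n$ and $-1\in G'$ act in the same way in the Weil
representation.
The latter acts in $\rho'_{x,\Lambda'}$ by the spinor norm of the semisimple
element $s$, which does not depend on $\Lambda'$ and changes when $\epsilon(x)$
alone is changed.
So the two signs belong to the two extensions, and these are labelled
accordingly.
\end{rem}

With such a choice of labels, the definition in \cite{pan-eta} subsection 6.1 is
\begin{equation}\label{e:extend}
\uth_{\bfG'}(\rho_{x,\Lambda})=\rho'_{x,\uth(\Lambda)},\qquad
\oth_{\bfG'}(\rho_{x,\Lambda})=\rho'_{x,\oth(\Lambda)},
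\end{equation}
where $\uth(\Lambda)$ and $\oth(\Lambda)$ are taken for the pair (\ref{e:H}).
The correspondences from $G'$ to $G_n$ are defined in the same way.

\subsection{Comparison with the eta correspondence}

\begin{thm}\label{t:main}
Let $(\bfG,\bfG')=(\rmO^\pm_k,\Sp_{2n'})$ with $k\leq n'$, and let
$\rho\in\cale(G)$.
Then $\Theta_{\bfG'}(\rho)$ has exactly one element $\eta(\rho)$ of rank $k$,
and
\[
\uth_{\bfG'}(\rho)=\oth_{\bfG'}(\rho)=\eta(\rho).
\]
\end{thm}
\begin{proof}
Write $\bfG=\bfG_n$ and $\rho=\rho_{x,\Lambda}$.
We have $l'=n'-|x|\geq k-2|x|$, and $k-2|x|$ equals $2l$ in the even case and
$2l+1$ in the odd case.
So the pair (\ref{e:H}) satisfies (\ref{e:stable}), and the first equality
follows from Corollary~\ref{c:stable}.

Let $\rho'$ be an element of $\Theta_{\bfG'}(\rho)$ other than
$\uth_{\bfG'}(\rho)$.
By Proposition~\ref{p:lusztig}, $\rho'=\rho'_{x,\Lambda'}$ with
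$\Lambda'\in\Theta(\Lambda)$ and $\Lambda'\neq\uth(\Lambda)$.
Take $t$ and $\Lambda_0$ from Proposition~\ref{p:key}(i).
Since $\Lambda_0$ has rank $l-t$ and the same defect as $\Lambda$, the pair
$(x,\Lambda_0)$ labels a character of $G_{n-t}$.
By Proposition~\ref{p:lusztig} again,
$\rho'\in\Theta_{\bfG'}(\rho_{x,\Lambda_0})$.
Hence $\rho'$ has rank at most $k-2t<k$ by Lemma~\ref{l:rank}.
The same lemma provides an element of rank $k$ in $\Theta_{\bfG'}(\rho)$, and
this element can only be $\uth_{\bfG'}(\rho)$.
\end{proof}

\section{Maximality}
In this section the dual pairs need not be in stable range.
The arguments are condensed from \cite{pan-eta} subsections 4.3, 5.1 and 7.2.

\subsection{The correspondence $\oth$ outside stable range}

\begin{lem}\label{l:defined}
If $\tau\geq0$, the recursion defining $\oth$ on $\cals_{l,\delta}$ never runs
out of candidates.
If $\tau=0$, then $\oth=\uth$.
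\end{lem}
\begin{proof}
We may take $\epsilon=+$.
For $\Lambda$ with bi-partition $\sqbinom{\lambda}{\mu}$, let
$\Lambda^\sharp\in\Theta(\Lambda)$ have bi-partition
$\sqbinom{\mu_1+\tau,\mu_2,\mu_3,\ldots}{\lambda}$.
Suppose that $\Lambda^\sharp\in\Theta(\tilde\Lambda)$, where
$\tilde\Lambda\in\cals_{l,\delta}$ has bi-partition
$\sqbinom{\tilde\lambda}{\tilde\mu}$.
Then $\tilde\lambda_i\geq\lambda_i$ for all $i$, and $\tilde\mu_j\leq\mu_j$ for
$j\geq2$.
So either $\|\tilde\lambda\|>\|\lambda\|$, or $\tilde\lambda=\lambda$ and
$\|\tilde\mu\|=\|\mu\|$.
In the second case $\tilde\mu_1>\mu_1$ or $\tilde\mu=\mu$.
Thus $\tilde\Lambda$ never precedes $\Lambda$, and $\Lambda^\sharp$ is still
available when $\Lambda$ is reached.

If $\tau=0$, then $\uth$ is the bijection $\Lambda\mapsto\Lambda^\sharp$, and
$\pi=\uth^{-1}\circ\oth$ is a permutation of $\cals_{l,\delta}$.
From $\pi(\Lambda)^\sharp=\oth(\Lambda)\in\Theta(\Lambda)$ and the previous
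paragraph we get $\pi(\Lambda)\leq\Lambda$ for all $\Lambda$.
Hence $\pi$ is the identity.
\end{proof}

\subsection{Theta-relations}
A \emph{sub-relation} $\vartheta$ of $\Theta$ is a choice of subsets
$\vartheta_{\bfG'}(\rho)\subset\Theta_{\bfG'}(\rho)$ for all dual pairs and all
$\rho$.
It is \emph{one-to-one} if these subsets have at most one element, and
\emph{symmetric} if $\rho'\in\vartheta_{\bfG'}(\rho)$ implies
$\rho\in\vartheta_\bfG(\rho')$.
A \emph{theta-relation} is a symmetric sub-relation which is non-empty on a
unipotent character whenever $\tau\geq0$, and which is obtained from its
unipotent part as in (\ref{e:extend}).

For $\tau=0$, both $\uth$ and $\oth$ just transpose the bi-partition, in either
direction.
For $\tau\neq0$ they are symmetric by definition.
Since they are injective by construction, Lemma~\ref{l:defined} shows that they
are one-to-one theta-relations.

\begin{thm}
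Let $\theta$ be $\uth$ or $\oth$, and let $\vartheta$ be a symmetric one-to-one
sub-relation of $\Theta$ containing $\theta$.
Then $\vartheta=\theta$.
In particular, $\theta$ is maximal among one-to-one theta-relations.
\end{thm}
\begin{proof}
Let $\rho'\in\vartheta_{\bfG'}(\rho)$.
By Proposition~\ref{p:lusztig} the two characters have labels $(x,\Lambda)$ and
$(x,\Lambda')$ with $(\Lambda,\Lambda')\in\calb^{\epsilon(x)}$.
Both relations are symmetric, and exchanging the two groups changes the sign of
$\tau$, so we may assume that $\tau\geq0$.
Then $\theta_{\bfG'}(\rho)$ is defined and lies in
$\vartheta_{\bfG'}(\rho)=\{\rho'\}$.
Hence $\rho'=\theta_{\bfG'}(\rho)$.
\end{proof}

\end{document}
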